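\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\prob}{\operatorname{Pr}}

\numberwithin{equation}{section}

\title[Supremum of random cusp forms: a short proof]{A short proof of the supremum estimates for random cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Lester, Wigman and Yesha proved that the supremum of a random weight-$k$ cusp form over a compact part of the modular surface has expectation $\asymp\sqrt{\log k}$, and concentrates exponentially around its median. A short proof is given of this theorem and of its global counterpart. The asymptotic analysis of the Bergman kernel is replaced by the sub-mean value inequality and Parseval's identity. The same argument removes the logarithm from the global upper bound, so that the expected global supremum is $\asymp k^{1/4}$.
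\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random cusp forms}

Let $\Gamma=\operatorname{SL}_2(\Z)$ act on the upper half-plane $\Hb^2$, with the fundamental domain
\[
\Dc=\left\{z=x+iy\in\Hb^2:\ |x|\le \tfrac12,\ |z|\ge 1\right\}
\]
and the invariant measure $d\nu=dx\,dy/y^2$, so that $\nu(\Dc)=\pi/3$. For $k$ even, the space $\Sc_k$ of weight-$k$ cusp forms for $\Gamma$ has dimension $N=k/12+O(1)$, and carries the Petersson norm
\[
\|f\|_2^2=\int_{\Dc}y^k|f(z)|^2\,d\nu(z).
\]
The random cusp form of Huang, Lester, Wigman and Yesha \cite{HLWY} is a uniformly distributed point $g_k$ of the unit sphere of $\Sc_k$. In an orthonormal basis $f_1,\dots,f_N$ it reads
\[
g_k=\sum_{j=1}^N a_jf_j,
\]
with $(a_1,\dots,a_N)$ uniform on the unit sphere of $\C^N$. We put $h_k(z)=y^{k/2}g_k(z)$, so that $|h_k|$ is $\Gamma$-invariant. Our purpose is to give a short proof of both principal results of \cite{HLWY}.

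\subsection{Statement of the result on compacta}

\begin{theorem}[{\cite[Theorem 1.1]{HLWY}}]
\label{thm:compact}
Fix a compact set $\Kc\subseteq\Dc$ of positive area. Let $\M_k=\sup_{z\in\Kc}|h_k(z)|$, and let $\mu_k$ be its median.
\begin{enumerate}[i.]
\item One has $\E[\M_k]\asymp_{\Kc}\sqrt{\log k}$.
\item One has $\mu_k=\E[\M_k]+O_{\Kc}(1)$. Moreover, for some $c=c(\Kc)>0$ and all $s>0$,
\[
\prob\left(|\M_k-\mu_k|>s\right)\le 2e^{-cs^2}.
\]
\end{enumerate}
\end{theorem}

\subsection{Statement of the result for the global supremum}

\begin{theorem}
\label{thm:global}
Let $\M_k^g=\sup_{z\in\Dc}|h_k(z)|$, and let $\mu_k^g$ be its median.
\begin{enumerate}[i.]
\item One has $\E[\M_k^g]\asymp k^{1/4}$.
\item One has $\mu_k^g=\E[\M_k^g]+O(k^{1/4})$. Moreover, for some absolute $c>0$ and all $s>0$,
\[
\prob\left(|\M_k^g-\mu_k^g|>s\right)\le 2e^{-cs^2/k^{1/2}}.
\]
\end{enumerate}
\end{theorem}

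Theorem \ref{thm:global} contains \cite[Theorem 1.3]{HLWY}, where the upper bound for the expectation is $k^{1/4}\sqrt{\log k}$. That the logarithm is superfluous was suggested on heuristic grounds in \cite[\S~2.2.5]{HLWY}.

\subsection{Conventions}

\begin{enumerate}[$\bullet$]
\item Constants implied by $\ll$, $\gg$, $\asymp$ and $O(\cdot)$ are absolute, unless a subscript indicates otherwise.
\item We write $z=x+iy$ and $w=u+iv$ for points of $\Hb^2$, and $t_+=\max(t,0)$. The Fourier expansion of a cusp form is $f(z)=\sum_{n\ge1}\widehat f(n)e^{2\pi inz}$.
\item The model requires $N\ge1$. For the finitely many weights with $N=1$, both suprema are positive constants and there is nothing to prove. We therefore assume that $N\ge2$, so that $k\ge24$ and $N-1\asymp N\asymp k$.
\end{enumerate}

\subsection{Outline of the paper}

Earlier work, and the origin of the ideas used here, are discussed in \S~\ref{sec:discussion}. The variance of $h_k$ is estimated in \S~\ref{sec:variance}. Part (ii.) of both theorems is proved in \S~\ref{sec:conc}, and part (i.) in \S~\ref{sec:mean}.

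\section{Discussion}
\label{sec:discussion}

\subsection{Background}

For an arbitrary $f\in\Sc_k$ of unit norm, $y^{k/2}|f(z)|$ is $O_{\Kc}(k^{1/2})$ on $\Kc$ by Rudnick \cite{Rudnick}, and $O(k^{3/4})$ on $\Dc$ by Steiner \cite{Steiner}. For Hecke eigenforms, Xia \cite{Xia} found the global supremum to be $k^{1/4+o(1)}$. The Bergman kernel estimates of \cite{HLWY} have since been applied by Han and Huang to extremal $L^p$ norms \cite{HH1} and to the construction of uniformly bounded forms \cite{HH2}. We know of no earlier proof of Theorem \ref{thm:compact} other than the original one, and of none for the upper bound in Theorem \ref{thm:global}(i.).

On compact K\"ahler manifolds, Shiffman and Zelditch \cite{SZ} obtained the upper bound $\sqrt{\log k}$ for random holomorphic sections, and Feng and Zelditch \cite{FZ} determined the asymptotics of the mean and the median. A recent treatment, based on nets and on the off-diagonal decay of the Bergman kernel, is due to Bayraktar \cite{Bayraktar}. Burq and Lebeau \cite{BL} handled random waves through the concentration of $L^p$ norms with $p$ of logarithmic size, and theirs is the method adapted in \cite{HLWY}.

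\subsection{Comparison with the original proof}

The argument of \cite{HLWY} starts from the expansion of the Bergman kernel as a series over $\Gamma$. In the bulk, the series is evaluated by hyperbolic lattice point counting and a study of the elliptic points. Near the cusp, it is evaluated by Poisson summation and Laplace's method. This is followed by asymptotics for the expected $L^p$ norms, uniform in $p$, and by a continuity estimate for cusp forms. The bounds of Rudnick and Steiner are taken as inputs.

None of these steps is needed below, and the two bounds just mentioned come out as by-products. From the theory of modular forms we use only the fundamental domain, the dimension formula, the discriminant $\Delta$ and the Eisenstein series, all of which are in \cite[Chapter VII]{Serre}. From probability we quote L\'evy's inequality, as does \cite{HLWY}. On the other hand, we do not recover the pointwise asymptotics of the kernel proved in \cite{HLWY}, which have other uses.

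\subsection{On the proofs of the main results}

\subsubsection{{\bf The variance}}

The sub-mean value inequality bounds the variance of $h_k$ by $3/\pi+o(1)$ at every interior point of $\Dc$. The average of the variance over $\Dc$ is exactly $3/\pi$, so this bound is nearly attained at most points, provided that no mass escapes into the cusp. On compact manifolds, this way of obtaining a lower bound from an upper bound and a dimension count is due to Berndtsson \cite{Berndtsson} and Berman \cite[\S~2]{Berman}.

The cusp is controlled by one integral estimate, Proposition \ref{prop:var}(ii.). Its proof begins by bounding Fourier coefficients through Parseval's identity, as in the appendix to \cite{Rudnick}. A point of large variance is found from the first Fourier coefficient, as in \cite{Xia}.

\subsubsection{{\bf The supremum}}

The upper bounds come from the same sub-mean value inequality, applied to a power $g_k^m$. We take $m\approx\log k$ on compacta, as in \cite{BL,HLWY}, and $m=2$ globally.

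For the lower bound on compacta we follow \cite{BL} in applying L\'evy's inequality to an auxiliary functional. Instead of an $L^p$ norm, we use the $L^2$ norm of the excess $(|h_k|-\mu_k)_+$. This functional is $1$-Lipschitz and has median $0$, which forces $|h_k(z)|$ to exceed $\mu_k+1$ only rarely. The deduction of part (ii.) of the theorems from L\'evy's inequality, and of the global lower bound from a single point, are as in \cite{HLWY}.

\section{Analysis of the variance}
\label{sec:variance}

\subsection{Statement of results}

The variance of $h_k$ is the $\Gamma$-invariant function
\[
r_k(z)=\E\left[|h_k(z)|^2\right]=\frac1N\sum_{j=1}^Ny^k|f_j(z)|^2 .
\]
By orthonormality and the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:extremal}
\int_{\Dc}r_k\,d\nu=1,\qquad Nr_k(z)=\max_{f\in\Sc_k,\ \|f\|_2=1}y^k|f(z)|^2.
\end{equation}

\begin{proposition}
\label{prop:var}
Put $\omega(z)=1+y/\sqrt k$.
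\begin{enumerate}[i.]
\item For $z\in\Dc$ one has $r_k(z)\ll\omega(z)$.
\item One has $\int_{\Dc}\omega\, r_k^2\,d\nu\ll1$.
\item As $k\to\infty$, one has $\int_{\Dc}|r_k-3/\pi|\,d\nu\to0$.
\item There is a point $z_k\in\Dc$ with $r_k(z_k)\gg\sqrt k$.
\end{enumerate}
\end{proposition}

\subsection{Analysis on small discs: Proof of Proposition \ref{prop:var}(i.)}

For $0<t<1$, the set $B(z,t)=\{w:|w-z|<t|w-\overline z|\}$ is a hyperbolic disc centred at $z$. The following form of the sub-mean value inequality is classical.

\begin{lemma}
\label{lem:submean}
If $f$ is holomorphic on $\Hb^2$ and $\ell\ge2$ is an integer, then
\[
\left(1-(1-t^2)^{\ell-1}\right)y^\ell|f(z)|^2\le\frac{\ell-1}{4\pi}\int_{B(z,t)}v^\ell|f(w)|^2\,d\nu(w).
\]
\end{lemma}

\begin{proof}
In the coordinate $\zeta=(w-z)/(w-\overline z)$ one has
\[
v=y\,\frac{1-|\zeta|^2}{|1-\zeta|^2},\qquad d\nu(w)=\frac{4\,dA(\zeta)}{(1-|\zeta|^2)^2},
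\]
where $dA$ is the Euclidean area. The function $F(\zeta)=y^{\ell/2}(1-\zeta)^{-\ell}f(w)$ is holomorphic in the unit disc, so the mean of $|F|^2$ over any circle about $0$ is at least $|F(0)|^2=y^\ell|f(z)|^2$. Hence the integral in the statement equals
\[
4\int_{|\zeta|<t}|F(\zeta)|^2(1-|\zeta|^2)^{\ell-2}\,dA(\zeta)\ge y^\ell|f(z)|^2\cdot\frac{4\pi}{\ell-1}\left(1-(1-t^2)^{\ell-1}\right).\qedhere
\]
\end{proof}

Write $B_z=B(z,k^{-1/2})$. For $f\in\Sc_k$ and an integer $m\ge1$, apply Lemma \ref{lem:submean} to $f^m$ with $\ell=mk$. Since $(1-1/k)^{mk-1}\le1/2$, we obtain
\begin{equation}
\label{eq:power}
|y^{k/2}f(z)|^{2m}\le mk\int_{B_z}|v^{k/2}f(w)|^{2m}\,d\nu(w).
\end{equation}
From $|w-\overline z|\le|w-z|+2y$ and $k\ge24$ we also have
\begin{equation}
\label{eq:disc}
|w-z|\le 3y/\sqrt k\le 2y/3\qquad\text{for }w\in B_z.
\end{equation}

\begin{lemma}
\label{lem:fold}
If $\varphi\ge0$ is continuous and $\Gamma$-invariant, and $z\in\Dc$, then
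\[
\int_{B_z}\varphi\,d\nu\ll\omega(z)\int_{\Dc\cap\{v\ge y/3\}}\varphi\,d\nu\le3\int_{\Dc}\omega\,\varphi\,d\nu .
\]
\end{lemma}

\begin{proof}
The half-strip $\{|u|\le1/2,\ v\ge1/4\}$ is the union of $\Dc$ and a compact set, so finitely many tiles $\gamma\Dc$, $\gamma\in\Gamma$, cover it. By \eqref{eq:disc}, the disc $B_z$ lies above the height $y/3>1/4$ and has width at most $6y/\sqrt k$. It is therefore covered by $O(\omega(z))$ integer shifts of the half-strip, and hence by $O(\omega(z))$ tiles.

A point of $\Dc$ is highest in its orbit, so $w\in\Dc$ and $\gamma w\in B_z$ imply $v\ge y/3$. This proves the first inequality. The second holds because $\omega(z)\le3\omega(w)$ when $v\ge y/3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:var}(i.)]
By \eqref{eq:power} with $m=1$ and Lemma \ref{lem:fold}, every $f\in\Sc_k$ satisfies $y^k|f(z)|^2\ll k\,\omega(z)\|f\|_2^2$. Now use \eqref{eq:extremal}.
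\end{proof}

\subsection{Analysis near the cusp: Proof of Proposition \ref{prop:var}(ii.)}

\begin{proof}
Let $I_n=\int_1^\infty y^{k-2}e^{-4\pi ny}\,dy$. As $\Dc$ contains $\{|x|\le1/2,\ y\ge1\}$, Parseval's identity gives $|\widehat f(n)|^2I_n\le\|f\|_2^2$ for all $f\in\Sc_k$. In other words, the squared norm of the linear functional $f\mapsto\widehat f(n)$ satisfies
\[
\sum_{j=1}^N|\widehat{f_j}(n)|^2\le\frac1{I_n}.
\]
The polynomial $P(y)=(y-1)^2y^{k-2}$ has a double zero at $y=1$, and for $y\ge1$,
\[
P''(y)=k(k-1)y^{k-2}-2(k-1)(k-2)y^{k-3}+(k-2)(k-3)y^{k-4}\le k^2y^{k-2}.
\]
Two integrations by parts thus give $\int_1^\infty P(y)e^{-4\pi ny}\,dy\le k^2I_n/(4\pi n)^2$. By Parseval's identity again,
\[
N\int_{\Dc}(y-1)_+^2\,r_k\,d\nu=\sum_{n\ge1}\sum_{j=1}^N|\widehat{f_j}(n)|^2\int_1^\infty P(y)e^{-4\pi ny}\,dy\le\sum_{n\ge1}\frac{k^2}{(4\pi n)^2}=\frac{k^2}{96}.
\]
Together with part (i.) and \eqref{eq:extremal}, this yields
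\[
\int_{\Dc}\omega\,r_k^2\,d\nu\ll\int_{\Dc}\omega^2r_k\,d\nu\ll\int_{\Dc}\left(1+\frac{(y-1)_+^2}{k}\right)r_k\,d\nu\ll1.\qedhere
\]
\end{proof}

\subsection{Analysis on the bulk: Proof of Proposition \ref{prop:var}(iii.)}

\begin{proof}
Given $z$ in the interior of $\Dc$, fix $t>0$ with $B(z,t)\subseteq\Dc$. By Lemma \ref{lem:submean} and \eqref{eq:extremal},
\[
r_k(z)\le\frac{k-1}{4\pi N}\cdot\frac1{1-(1-t^2)^{k-1}}\longrightarrow\frac3\pi .
\]
So the functions $(r_k-3/\pi)_+$ tend to $0$ almost everywhere on $\Dc$. By part (ii.) they are bounded in $L^2(\Dc,\nu)$, hence uniformly integrable. Since $\nu(\Dc)<\infty$, they tend to $0$ in $L^1(\Dc,\nu)$. Finally, $r_k-3/\pi$ has integral $0$ by \eqref{eq:extremal}, whence
\[
\int_{\Dc}|r_k-3/\pi|\,d\nu=2\int_{\Dc}(r_k-3/\pi)_+\,d\nu\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{A point of large variance: Proof of Proposition \ref{prop:var}(iv.)}

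\begin{proof}
Take $f=\Delta E_{k-12}\in\Sc_k$, where $E_\ell(z)=\frac12\sum_{\gcd(c,d)=1}(cz+d)^{-\ell}$ and $\widehat\Delta(1)=1$, so that $\widehat f(1)=1$. On $\Dc$ one has $|cz+d|^2\ge c^2-|cd|+d^2\ge1$, and therefore
\[
|E_{k-12}(z)|\le\sum_{\gcd(c,d)=1}(c^2-|cd|+d^2)^{-2}\ll1.
\]
Also $|\Delta(z)|\ll e^{-2\pi y}$ on $\Dc$. Hence
\[
\|f\|_2^2\ll\int_0^\infty y^{k-2}e^{-4\pi y}\,dy=\frac{(k-2)!}{(4\pi)^{k-1}}.
\]
Since $\widehat f(1)=1$, the segment of $\Dc$ at height $y=k/(4\pi)$ contains a point $z_k$ with $|f(z_k)|\ge e^{-2\pi y}=e^{-k/2}$. By \eqref{eq:extremal} and Stirling's formula,
\[
Nr_k(z_k)\gg\frac{k^ke^{-k}}{(k-2)!}\gg k^{3/2}.\qedhere
\]
\end{proof}

\section{Moment estimates and concentration: Proof of Theorem \ref{thm:compact}(ii.) and Theorem \ref{thm:global}(ii.)}
\label{sec:conc}

\subsection{Two facts about the sphere}

By unitary invariance, $|h_k(z)|^2$ has the law of $Nr_k(z)|a_1|^2$, and $|a_1|^2$ has the beta distribution with parameters $1$ and $N-1$. Thus, if $r_k(z)>0$,
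\begin{equation}
\label{eq:law}
\prob\left(|h_k(z)|^2>s\,r_k(z)\right)=(1-s/N)^{N-1},\qquad 0\le s\le N,
\end{equation}
and for every $z$ and every integer $m\ge1$,
\begin{equation}
\label{eq:moments}
\E\left[|h_k(z)|^{2m}\right]=\frac{m!\,N^mr_k(z)^m}{N(N+1)\cdots(N+m-1)}\le m!\,r_k(z)^m.
\end{equation}

The second fact is L\'evy's inequality \cite[Proposition 1.3 and Theorem 2.3]{Ledoux}. Let $X$ be a real function on the unit sphere of $\Sc_k\cong\mathbb R^{2N}$ that is $L$-Lipschitz for $\|\cdot\|_2$, and hence for the geodesic distance. Let $\mu$ be a median of $X$, meaning that both $X\le\mu$ and $X\ge\mu$ have probability at least $1/2$. Then
\begin{equation}
\label{eq:levy}
\prob(|X-\mu|>s)\le2e^{-(N-1)s^2/L^2},\qquad s>0.
\end{equation}
Integrating against $2s\,ds$ gives
\begin{equation}
\label{eq:levy2}
\E\left[(X-\mu)^2\right]\le\frac{2L^2}{N-1}.
\end{equation}

\subsection{Moments of the supremum}

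\begin{lemma}
\label{lem:supmoments}
There is a constant $C=C(\Kc)$ such that $\E[\M_k^{2m}]\le k(Cm)^m$ for all integers $m\ge1$. In addition, $\E[(\M_k^g)^4]\ll k$.
\end{lemma}

\begin{proof}
By \eqref{eq:disc}, the discs $B_z$ with $z\in\Kc$ lie in a compact set $\Kc'\subseteq\Hb^2$ independent of $k$. Proposition \ref{prop:var}(i.) and $\Gamma$-invariance give $r_k\ll_{\Kc}1$ on $\Kc'$. So, by \eqref{eq:power} and \eqref{eq:moments},
\[
\E[\M_k^{2m}]\le mk\int_{\Kc'}\E\left[|h_k|^{2m}\right]d\nu\le mk\cdot m!\int_{\Kc'}r_k^m\,d\nu\le k(Cm)^m.
\]
For the global supremum, use \eqref{eq:power} with $m=2$ and Lemma \ref{lem:fold}, followed by \eqref{eq:moments} and Proposition \ref{prop:var}(ii.):
\[
\E[(\M_k^g)^4]\ll k\int_{\Dc}\omega\,\E\left[|h_k|^4\right]d\nu\le2k\int_{\Dc}\omega\,r_k^2\,d\nu\ll k.\qedhere
\]
\end{proof}

\subsection{Concentration around the median}

\begin{proof}[Proof of Theorem \ref{thm:compact}(ii.) and Theorem \ref{thm:global}(ii.)]
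For $\Dc'\subseteq\Dc$, the seminorm $f\mapsto\sup_{\Dc'}y^{k/2}|f|$ is $L$-Lipschitz with $L^2=N\sup_{\Dc'}r_k$, by \eqref{eq:extremal}. Proposition \ref{prop:var}(i.) and Lemma \ref{lem:supmoments} give, respectively,
\begin{equation}
\label{eq:supvar}
\sup_{\Kc}r_k\ll_{\Kc}1,\qquad \sup_{\Dc}r_k\le\E[(\M_k^g)^2]\ll k^{1/2}.
\end{equation}
Both tail bounds now follow from \eqref{eq:levy}. Both estimates for the distance between the mean and the median follow from \eqref{eq:levy2} and the Cauchy--Schwarz inequality.
\end{proof}

In view of \eqref{eq:extremal}, the estimates \eqref{eq:supvar} are the bounds of Rudnick and Steiner.

\section{The expected supremum: Proof of Theorem \ref{thm:compact}(i.) and Theorem \ref{thm:global}(i.)}
\label{sec:mean}

\subsection{Proof of the lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:compact}(i.), lower bound]
On the unit sphere of $\Sc_k$ define
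\[
X(f)=\left(\int_{\Kc}\left(y^{k/2}|f(z)|-\mu_k\right)_+^2\,d\nu(z)\right)^{1/2}.
\]
The map $\xi\mapsto(|\xi|-\mu_k)_+$ is $1$-Lipschitz on $\C$, and $\Kc\subseteq\Dc$, so $X$ is $1$-Lipschitz by the triangle inequality in $L^2(\Kc,\nu)$. Further, $X\ge0$, and $X(g_k)$ vanishes on the event $\M_k\le\mu_k$, whose probability is at least $1/2$. Hence $0$ is a median of $X$, and \eqref{eq:levy2} gives
\begin{equation}
\label{eq:key}
\int_{\Kc}\prob\left(|h_k(z)|>\mu_k+1\right)d\nu(z)\le\E\left[X(g_k)^2\right]\le\frac2{N-1}.
\end{equation}

Let $k$ be large in terms of $\Kc$. By Proposition \ref{prop:var}(iii.), we have $r_k\ge1/2$ on a subset of $\Kc$ of measure at least $\nu(\Kc)/2$. If $\mu_k+1\le\frac12\sqrt{\log N}$, then by \eqref{eq:law} with $s=\frac12\log N$, the left-hand side of \eqref{eq:key} is at least
\[
\frac{\nu(\Kc)}2\left(1-\frac{\log N}{2N}\right)^{N-1}\gg\frac{\nu(\Kc)}{\sqrt N},
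\]
a contradiction. Therefore $\mu_k>\frac12\sqrt{\log N}-1$, and $\E[\M_k]\ge\mu_k/2\gg\sqrt{\log k}$.

For each of the finitely many remaining weights, $\E[\M_k]>0$, since a nonzero holomorphic function cannot vanish on a set of positive area. These weights are absorbed into the implied constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}(i.), lower bound]
Let $z_k$ be as in Proposition \ref{prop:var}(iv.). By \eqref{eq:law} with $s=1$,
\[
\E[\M_k^g]\ge\E\left[|h_k(z_k)|\right]\ge(1-1/N)^{N-1}\sqrt{r_k(z_k)}\gg k^{1/4}.\qedhere
\]
\end{proof}

\subsection{Proof of the upper bounds}

\begin{proof}[Proof of Theorem \ref{thm:compact}(i.) and Theorem \ref{thm:global}(i.), upper bounds]
Take $m=\lceil\log k\rceil$ in Lemma \ref{lem:supmoments}. By H\"older's inequality,
\[
\E[\M_k]\le k^{1/(2m)}\sqrt{Cm}\ll_{\Kc}\sqrt{\log k},\qquad \E[\M_k^g]\le\E[(\M_k^g)^4]^{1/4}\ll k^{1/4}.\qedhere
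\]
\end{proof}

\end{document}
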